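\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Minimizers and cracks in nonconvex peridynamics]{Existence of minimizers and rectifiability of cracks in nonconvex peridynamics}
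\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonconvex energies of bond-based peridynamics at a fixed horizon. For the kernels used in practice, these energies have neither weak lower semicontinuity nor strongly compact sublevel sets. We prove that minimizers exist nevertheless. Apart from a condition that keeps the body from escaping to infinity, the only hypothesis is that very short bonds gain no energy by being pulled open. It holds for the standard elastic, cohesive and brittle potentials, and it is necessary within a natural class. We then show that, when short bonds strictly resist opening, the discontinuities of a bounded local minimizer are cracks in the classical sense. The minimizer is continuous outside a countably rectifiable set of codimension one, and it has two distinct one-sided limits at almost every point of that set. For the standard elastic potential in three dimensions, the jumps larger than any given size have finite total area.
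\end{abstract}

\maketitle

\section{Introduction}

Let a solid body occupy a bounded domain $\Omega\subset\R^d$. In Silling's bond-based peridynamics \cite{Si}, two material points $x$ and $y$ interact through the bond $\xi=x-y$. A deformation $v$ carries this bond to $\eta=v(x)-v(y)$ and gives it the strain
\[
s=\frac{|\eta|}{|\xi|}-1,\qquad\text{or more generally}\qquad s_m=\frac1m\Big(\frac{|\eta|^m}{|\xi|^m}-1\Big),\quad m\ge1 .
\]
Equilibria are sought among the minimizers of
\begin{equation}\label{eq:E}
E(v)=\int_\Omega\int_\Omega W\big(x,y,v(x)-v(y)\big)\,dy\,dx+\int_\Omega G(x,v(x))\,dx ,
\end{equation}
where $W$ is the energy stored in a bond and $G$ accounts for loads and constraints. Bonds longer than a horizon $\delta$ usually store no energy. For $|\xi|<\delta$, three common choices are, up to constants,
\begin{equation}\label{eq:models}
W_{\rm el}=|\xi|\,s^2,\qquad W_{\rm br}=|\xi|\,\big(\min\{s,s_0\}\big)^2,\qquad W_{\rm co}=J(|\xi|)\,f(|\xi|s^2).
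\end{equation}
The second is the brittle material of Silling and Askari \cite{SA}, whose bonds break at the strain $s_0>0$. The first is the same material without breaking. The third is a cohesive law of the type introduced by Lipton \cite{Li1,Li2}, with $J\ge0$ bounded and $f\ge0$ bounded, continuous and increasing. No derivative of $v$ occurs in \eqref{eq:E}, so cracks need not be introduced as separate unknowns. They are expected to appear by themselves, as discontinuities of $v$.

This expectation rests on two questions. The first is whether \eqref{eq:E} has a minimizer at all. The second is whether the discontinuities of a minimizer, which is a priori only measurable, form surfaces.

The existence theory in peridynamics follows two routes. One assumes a form of convexity in $\eta$, which gives weak lower semicontinuity \cite{BM1,BM2,FRW}. The other assumes that $W$ is so singular at $\xi=0$ that sublevel sets are strongly compact \cite{BM1,MS,Sc}. In particular, Mengesha and Scott \cite{MS}, who study the linearization and localization of energies with $W=\rho(\xi)\Phi(|s|)$ and $\Phi$ of $p$-growth, obtain minimizers when $|\xi|^{-p}\rho(\xi)$ is not integrable. Neither route applies to \eqref{eq:models} when $d\ge2$. These potentials are not convex, and the bond energy is uniformly bounded on every bounded subset of $L^\infty$.

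A one-dimensional example shows the difficulty. Take $\Omega=(0,1)$, $G=0$, $W=(|\eta|-|\xi|)^2$, and $v_N(x)=\frac16\operatorname{sign}\sin(2\pi Nx)$. Then $v_N\rightharpoonup0$, while
\[
\lim_{N\to\infty}E(v_N)=\frac19<\frac16=E(0).
\]
The compressed bar lowers its energy by splitting into two interpenetrating copies of itself. In local problems, such behavior is the usual sign that the infimum is not attained.

We show that the infimum is attained here, for the following reason. Suppose that two phases $a(x)$ and $b(x)$ share a region in an optimal mixture. Each particle is then indifferent between them, so exchanging the phases has no first-order cost. The second-order cost is a quadratic form with kernel
\[
W\big(a(x)-a(y)\big)+W\big(b(x)-b(y)\big)-W\big(a(x)-b(y)\big)-W\big(b(x)-a(y)\big).
\]
When $x$ is close to $y$, the last two terms describe short bonds opened to a macroscopic length. If such bonds are expensive, the kernel is negative and the mixture is unstable. For $W_{\rm br}$ the kernel can be positive, because a crushed bond may store more energy than a broken one. However, it vanishes on the diagonal, and a positive semidefinite kernel that vanishes on the diagonal is zero. The mixture can then be separated at no cost.

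A quantitative form of the same instability answers the second question. Consider the particles that can each be moved by a fixed distance at a cost of at most $t$. Moving a set $A$ of them together costs $t|A|$ and gains a multiple of $|A|^2$, so they occupy a volume $O(t)$. Every particle within distance $t$ of a jump is of this kind, up to a constant factor in $t$. Hence jumps have codimension one.

Section \ref{sec:main} contains the hypotheses, the main theorems and a comparison with earlier work. Existence is proved in Section \ref{sec:exist}, and the structure of the crack set in Section \ref{sec:crack}. In Section \ref{sec:models} we apply both results to the standard potentials. The appendix treats bodies whose fragments are free to move to infinity.

\section{Statement of main results}\label{sec:main}

We write $B(x,r)$ for an open ball, $|A|$ for Lebesgue measure, $\cH^{d-1}$ for Hausdorff measure and $\dirac_a$ for a Dirac mass. The set $\Omega$ is bounded, open and connected. Maps take values in $\R^n$, with $n=d$ in the mechanical examples. Throughout,
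\[
W:\Omega\times\Omega\times\R^n\to[0,\infty]\qquad\text{and}\qquad G:\Omega\times\R^n\to(-\infty,\infty]
\]
are Borel functions, lower semicontinuous in the last variable. We say that $G$ \emph{clamps} a set $D\subset\Omega$ at a map $g$ if $G(x,a)=\infty$ for $x\in D$ and $a\ne g(x)$.

Our structural conditions concern only short bonds. Given $\eta_0\in\R^n\setminus\{0\}$ and $r>0$, they compare a nearly closed bond with an open one, in the range
\begin{equation}\label{eq:range}
0<|x-y|<r,\qquad |\eta|<r,\qquad |\eta'-\eta_0|<r .
\end{equation}
\begin{enumerate}
\item[(S)] For all $\eta_0\neq0$ and $\eps>0$ there are $r>0$ and a Borel function $\omega\ge0$ on $\R^d$, with $\limsup_{t\to0}\fint_{B(0,t)}\omega\le\eps$, such that
\[
W(x,y,\eta)\le W(x,y,\eta')+\omega(x-y)\quad\text{in the range \eqref{eq:range}.}
\]
\item[(S$'$)] For all $\eta_0\ne0$ there is $r>0$ such that $W(x,y,\eta)<W(x,y,\eta')$ in the range \eqref{eq:range}.
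\item[(S$''$)] For all $\eta_0\ne0$ there are $r,\kappa>0$ such that $W(x,y,\eta)+\kappa\le W(x,y,\eta')$ in that range.
\end{enumerate}
Clearly (S$'$) implies (S). We also need one of the following conditions at infinity.
\begin{enumerate}
\item[(C1)] $G(x,a)\ge\varphi(|a|)-\gamma(x)$, where $\varphi\geq0$, $\varphi(t)\to\infty$ as $t\to\infty$, and $\gamma\in L^1(\Omega)$.
\item[(C2)] For some $p>1$ and $c,C,\delta>0$ we have $W\ge c|\eta|^p-C$ when $0<|x-y|<\delta$. Moreover, $G$ clamps a set $D$ of positive measure at some $g\in L^p(D)$, and $G(x,a)\ge-\ell(x)|a|-\gamma(x)$ with $0\le\ell\in L^{p'}(\Omega)$ and $\gamma\in L^1(\Omega)$.
\item[(C3)] There is $W_\infty\in L^1(\Omega\times\Omega)$ such that, for almost every $(x,y)$, we have $W(x,y,\cdot)\le W_\infty(x,y)$ and $W(x,y,\eta)\to W_\infty(x,y)$ as $|\eta|\to\infty$. Moreover, $G$ clamps a set $D$ at a measurable map $g$ and vanishes otherwise.
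\end{enumerate}
Under (C2) we set $E(v)=\infty$ unless $v=g$ on $D$ and the double integral is finite. In that case $v\in L^p$ by \eqref{eq:poincare} below, so $E(v)$ is well defined. The energy is not coercive under (C3).

\begin{theorem}\label{thm:exist}
Assume \textup{(S)} and one of \textup{(C1)--(C3)}, and suppose that $E\not\equiv\infty$. Then $E$ attains its infimum over all measurable maps $v:\Omega\to\R^n$.

If \textup{(S$'$)} holds together with \textup{(C1)} or \textup{(C2)}, then every minimizing sequence has a subsequence that converges in measure to a minimizer.
\end{theorem}

The theorem assumes no convexity, no singularity and no integrability of $W$ beyond what is stated. It applies to the usual models as follows. A dead load $l$ is the term $-l(x)\cdot a$ in $G$.

\begin{corollary}\label{cor:exist}
Let $n=d$, and prescribe $v=g$ on a measurable set $D\subset\Omega$, with $g$ bounded and measurable. A minimizer exists in each of the following cases.
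\begin{enumerate}[\upshape(a)]
\item $W=\rho(\xi)\Phi(|s_m|)$, where $\rho\ge0$ satisfies $\rho(\xi)\ge c|\xi|^{mp}$ near $0$, and $\Phi\ge0$ is nondecreasing and continuous with $\Phi(t)\ge ct^p-C$, $p>1$. Here $|D|>0$, any dead load in $L^{(mp)'}$ is allowed, and we assume $E\not\equiv\infty$. This includes $W_{\rm el}$.
\item $W=k(\xi)\psi(s)$, where $k\ge0$ is bounded, $k(\xi)\to0$ as $\xi\to0$, and $\psi\ge0$ is any bounded lower semicontinuous function. Here $v$ is confined to a nonempty compact set containing $g(D)$, and any dead load in $L^1$ is allowed. This includes $W_{\rm br}$.
\item $W=W_{\rm co}$ or $W=|\xi|\min\{s^2,s_0^2\}$ for $|\xi|<\delta$, with no load and no confinement.
\end{enumerate}
\end{corollary}

Some confinement is unavoidable in (b), since a bounded potential with a nonzero dead load on the free part gives $\inf E=-\infty$. We do not know whether it can be removed for $W_{\rm br}$ with $s_0<1$ when there is no load. Proposition \ref{prop:sharp} shows that (S) is necessary and sufficient within a class of brittle potentials. In particular, existence can fail if the factor $|\xi|$ in $W_{\rm br}$ is replaced by a Gaussian.

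The second theorem requires some smoothness of the data in the reference variable. A sharp cutoff at the horizon is allowed. Let $d\ge2$, and assume the following.
\begin{enumerate}
\item[(R1)] $W(x,y,\eta)=\one_{\{|x-y|<\delta\}}W_0(x-y,\eta)$, with $W_0(\xi,\eta)=W_0(-\xi,-\eta)\ge0$. The functions $W_0$ and $\nabla_\xi W_0$ are continuous on $(\R^d\setminus\{0\})\times\R^n$. For each $R$, the function $\xi\mapsto\sup_{|\eta|\le R}(W_0+|\nabla_\xi W_0|)$ is locally integrable on $\R^d$.
\item[(R2)] The free region $U\subset\Omega$ is open, $\cH^{d-1}(\partial\Omega\cup\partial U)<\infty$, and $g:\Omega\setminus U\to\R^n$ is bounded and continuous. For a fixed compact set $K\subset\R^n$, a measurable map $u$ is \emph{admissible} if $u=g$ on $\Omega\setminus U$ and $u(U)\subset K$.
\item[(R3)] The local term of the energy is $\int_UG_0(x,u(x))\,dx$, with $G_0$ and $\nabla_xG_0$ continuous on $\R^d\times\R^n$.
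\end{enumerate}
An admissible map $v$ is a \emph{local minimizer} if there is $\mu_0>0$ such that $E(v)\le E(u)$ for every admissible $u$ with $|\{u\ne v\}|\le\mu_0$. Taking $K$ to be a large ball, we see that this covers every bounded minimizer of the problem without confinement, and every bounded local minimizer in $L^p$, $p<\infty$.

\begin{theorem}\label{thm:crack}
Assume \textup{(R1)--(R3)} and \textup{(S$'$)}, and let $v$ be a local minimizer. After modifying $v$ on a null set, there is a Borel set $\Sigma\subset U$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item The map $v$ is continuous at every point of $U\setminus\Sigma$.
\item The set $\Sigma$ is covered by countably many Lipschitz hypersurfaces and an $\cH^{d-1}$-null set. For $\cH^{d-1}$-almost every $x\in\Sigma$ there are a unit vector $\bn$ and values $v^+\ne v^-$ such that, for every $\theta>0$,
\[
v(x+h)\to v^\pm\qquad\text{as $h\to0$ with $\pm h\cdot\bn\ge\theta|h|$.}
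\]
\item For $\lambda>0$ let $S_\lambda=\{x\in U:\lim_{r\to0}\diam v(B(x,r))\ge\lambda\}$. Apart from finitely many exceptions, every point of $\overline U$ has a neighborhood $V$ with $\cH^{d-1}(S_\lambda\cap V)<\infty$. If \textup{(S$''$)} also holds, then $\cH^{d-1}(S_\lambda)\le C_\lambda$, where $C_\lambda$ does not depend on $v$ or $\mu_0$.
\end{enumerate}
\end{theorem}

For the standard potentials, boundedness can be proved and no confinement is needed.

\begin{corollary}\label{cor:crack}
Let $n=d\ge2$, let $U$ and $g$ be as in \textup{(R2)} with $|\Omega\setminus U|>0$, and minimize over all measurable maps equal to $g$ on $\Omega\setminus U$. Let $W=0$ for $|\xi|\ge\delta$, and for $|\xi|<\delta$ assume one of the following.
\begin{enumerate}[\upshape(a)]
\item $W=|\xi|^{2-\alpha}s^2$ with $0\le\alpha<d-1$, and there is a dead load of class $C^1(\R^d)$.
\item $W=W_{\rm co}$ and there is no load. Here $J,f\in C^1([0,\infty))$, $J>0$ on $[0,\delta)$, $f$ is strictly increasing, and $\sup_{q\ge0}(1+q)f'(q)<\infty$.
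\end{enumerate}
Then minimizers exist, and each of them is bounded and satisfies \textup{(i)--(iii)}. In case \textup{(a)}, which includes $W_{\rm el}$ for $d=3$, we have $\cH^{d-1}(S_\lambda)<\infty$ for every $\lambda>0$.
\end{corollary}

The strict condition (S$'$) cannot be dropped from Theorem \ref{thm:crack}. If broken bonds exert no force at all, as for $W_{\rm br}$, a minimizer can be discontinuous everywhere; see Remark \ref{rem:plateau}. We make no claim that the total area of $\Sigma$ is finite, or that $v$ has bounded variation.

We now compare these results with earlier work. The relaxation of double integrals by Young measures is due to Pedregal \cite{Pe}; see also \cite{BM2,KZ}. The closest result to Theorem \ref{thm:exist} comes from multidimensional scaling. Murray and Pickarski \cite{MP} consider costs $c(x,y,|\eta|^2)$ for which $c(x,x,\cdot)$ has a unique minimum at $0$, and prove by localized perturbations that relaxed minimizers are maps. They also identify the pointwise minimization problem that we use in Section \ref{sec:crack}. The part of our existence proof that uses (S$'$) is an adaptation of their idea. Their condition fails for $W_{\rm br}$, which vanishes identically on the diagonal, and so does their conclusion, by Remark \ref{rem:plateau}. The new point under (S) is that the relaxed energy is constant on a whole face of the set of Young measures. This is reminiscent of Lieb's variational principle in Hartree--Fock theory \cite{Lieb}.

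Theorem \ref{thm:exist} also applies outside mechanics. With a fidelity term, it gives minimizers for the De Giorgi--Gobbino approximation of the Mumford--Shah functional \cite{Go}. It also gives minimizers for the denoising functionals of Brezis and Nguyen \cite{BN}, without the assumption made there that the profile is positive away from $0$.

To our knowledge, Theorem \ref{thm:crack} is the first result showing that the discontinuities of minimizers of a general class of nonconvex peridynamic energies are rectifiable at a fixed horizon. In Griffith's theory, rectifiability is built into the function space \cite{CC}. In peridynamics it has been obtained in the limit $\delta\to0$ \cite{Li1,Li2}. For the quartic cost of multidimensional scaling, discontinuities along hyperplanes are derived in \cite{MP} from a parametric formula. For two-valued maps, $E$ is a nonlocal perimeter, and Cinti, Serra and Valdinoci \cite{CSV} obtained perimeter bounds from stability, including for integrable kernels. Their argument uses unions and intersections of sets, which have no analogue for vector-valued maps. The last part of our proof uses Danskin's envelope argument \cite{Da} and the cone argument for singular sets of convex functions \cite{AAC}.

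\section{Existence of minimizers}\label{sec:exist}

\subsection{The relaxed problem}
Let $\cY$ be the set of Borel measures $\nu$ on $\Omega\times\R^n$ whose first marginal is Lebesgue measure, with the topology of narrow convergence. We write $d\nu=d\nu_x(a)\,dx$, and identify a map $v$ with the measure $\dirac_v$ whose fibers are $\dirac_{v(x)}$. We use three standard facts \cite{Va}.
\begin{enumerate}
\item[(Y1)] A sequence that is tight, meaning $\lim_{R\to\infty}\sup_j\nu^j\{|a|>R\}=0$, has a convergent subsequence.
\item[(Y2)] If $\nu^j\to\nu$, and $h\ge0$ is Borel and lower semicontinuous in $a$, then $\int h\,d\nu\le\liminf_j\int h\,d\nu^j$. If $h$ is also continuous in $a$ and uniformly integrable with respect to the $\nu^j$, the integrals converge.
\item[(Y3)] $\dirac_{v_j}\to\dirac_v$ if and only if $v_j\to v$ in measure.
\end{enumerate}
Define
\[
\cB(\nu)=\iint W(x,y,a-b)\,d\nu(x,a)\,d\nu(y,b),\qquad \cE(\nu)=\cB(\nu)+\int G\,d\nu ,
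\]
with the same convention under (C2) as for $E$. Then $\cE(\dirac_v)=E(v)$.

\begin{lemma}\label{lem:relax}
Assume one of \textup{(C1)--(C3)} and $E\not\equiv\infty$. Then $\cE$ is sequentially lower semicontinuous on $\cY$ and attains a finite minimum. Under \textup{(C1)} or \textup{(C2)}, every sequence with bounded energy is tight.
\end{lemma}

\begin{proof}
If $\nu^j\to\nu$, then $\nu^j\otimes\nu^j\to\nu\otimes\nu$. Hence (Y2), applied over $\Omega\times\Omega$, shows that $\cB$ is lower semicontinuous. Under (C1) or (C3), (Y2) also applies to $G+\gamma$ or to $G$. Under (C1), a bound on $\cE$ bounds $\int\varphi(|a|)\,d\nu$, which gives tightness.

Assume (C2), and put $I(A)=\int_{A\times\R^n}|a|^p\,d\nu$. Suppose that $|A'|>0$ and $\diam(A\cup A')<\delta$. Integrating $|a|^p\le2^{p-1}(|a-b|^p+|b|^p)$ over $x\in A$ and $y\in A'$ gives
\[
I(A)\le C\big(1+\cB(\nu)+I(A')\big),
\]
with $C$ independent of $\nu$. Cover $\Omega$ by finitely many open sets $\Omega\cap B(x_i,\delta/5)$. One of them meets $D$ in positive measure. Since $\Omega$ is connected, it is joined to any other by a chain of overlapping sets of the cover. Therefore every $\nu$ that satisfies the clamping condition obeys
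\begin{equation}\label{eq:poincare}
\int|a|^p\,d\nu\le C\big(1+\cB(\nu)\big).
\end{equation}
By H\"older's inequality, $\cE\ge\cB-C(1+\cB)^{1/p}$. So $\cE$ is bounded below, and a sequence with bounded energy has bounded $p$-th moments. Such a sequence is tight, and $\ell(x)|a|$ is uniformly integrable along it. Applying (Y2) to $G+\ell|a|+\gamma$ and to $\ell|a|$ proves lower semicontinuity.

Under (C1) or (C2), the minimum is now attained by (Y1). Attainment under (C3) is proved in Appendix \ref{app}.
\end{proof}

\subsection{From measures to maps}
The next proposition is the main step.

\begin{proposition}\label{prop:pure}
Under the hypotheses of the first part of Theorem \ref{thm:exist}, let $\nu$ minimize $\cE$ on $\cY$. Then $E(v)=\cE(\nu)$ for every measurable map $v$ with $v(x)\in\supp\nu_x$ almost everywhere. If \textup{(S$'$)} holds, then $\nu_x$ is a Dirac mass for almost every $x$.
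\end{proposition}

\begin{proof}
\underline{Step 1} (The second variation). Let $X$ be the space of bounded Borel functions $u$ on $\Omega\times\R^n$ with $\int u(x,a)\,d\nu_x(a)=0$ for almost every $x$. Since $\cE(\nu)$ is finite, $W$ is integrable for $\nu\otimes\nu$ and $G$ is integrable for $\nu$. If $u\in X$ and $1+tu\ge0$, then $(1+tu)\nu\in\cY$ and
\begin{equation}\label{eq:poly}
\cE\big((1+tu)\nu\big)=\cE(\nu)+t\,\Lambda(u)+t^2Q(u),
\end{equation}
where $\Lambda$ is linear and
\[
Q(u)=\iint W(x,y,a-b)\,u(x,a)\,u(y,b)\,d\nu(x,a)\,d\nu(y,b).
\]
Minimality gives $\Lambda=0$ and $Q\ge0$ on $X$. In particular, $Q^{1/2}$ is a seminorm on $X$. By dominated convergence, $Q$ is continuous under bounded pointwise convergence.

For Borel sets $A\subset\Omega$ and $P,P'\subset\R^n$, define an element of $X$ by
\[
u_{A,P,P'}(x,a)=\one_A(x)\big[\one_P(a)\,\nu_x(P')-\one_{P'}(a)\,\nu_x(P)\big].
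\]
It is additive in each of the three sets. Suppressing $x$ and $y$ in $W$, we have
\begin{multline}\label{eq:Q}
Q(u_{A,P,P'})=\int_A\int_A\int_{a,b\in P}\int_{a',b'\in P'}\big[W(a-b)-W(a-b')+W(a'-b')-W(a'-b)\big]\\
d\nu_x(a')\,d\nu_y(b')\,d\nu_x(a)\,d\nu_y(b)\,dy\,dx .
\end{multline}

\smallskip
\underline{Step 2} (Elementary perturbations). We claim that $Q(u_{A,P,P'})=0$ whenever $P$ and $P'$ are disjoint and compact. Fix $\eps>0$. The compact set $Z=(P-P')\cup(P'-P)$ does not contain $0$. Cover it by finitely many of the balls $B(\eta_0,r)$ given by (S), and take a Lebesgue number of this cover. We obtain $r>0$ with the following property: for each subset of $Z$ of diameter less than $r$, a single function $\omega$ makes the inequality in (S) valid for all $\eta'$ in that subset, all $|\eta|<r$ and all $0<|x-y|<r$.

Split $P$ and $P'$ into finitely many Borel sets $P_i$ and $P_j'$ of diameter less than $r/2$, and fix $i$ and $j$. Let $\omega$ be the sum of the functions associated with $P_i-P_j'$ and $P_j'-P_i$. Put $\sigma_{ij}(x)=\one_A(x)\nu_x(P_i)\nu_x(P'_j)$. Let $I$ run through a grid of cubes of side $t$. For small $t$, formula \eqref{eq:Q} and Young's convolution inequality give
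\[
Q(u_{A\cap I,P_i,P'_j})\le\int_I\int_I\omega(x-y)\,\sigma_{ij}(x)\,\sigma_{ij}(y)\,dy\,dx\le C_d\,\eps\,t^d\int_I\sigma_{ij}^2 .
\]
By the triangle inequality for $Q^{1/2}$,
\[
Q(u_{A,P_i,P_j'})^{1/2}\le(C_d\eps)^{1/2}\sum_I|I|\Big(\fint_I\sigma_{ij}^2\Big)^{1/2}.
\]
As $t\to0$, the averages of $\sigma_{ij}^2$ over the cubes converge to $\sigma_{ij}^2$ in $L^1$. Hence the sum tends to $\int\sigma_{ij}$. Since $\sum_{i,j}\sigma_{ij}\le1$, a second use of the triangle inequality gives $Q(u_{A,P,P'})^{1/2}\le(C_d\eps)^{1/2}|\Omega|$. This proves the claim.

If (S$'$) holds, the bracket in \eqref{eq:Q} is strictly negative on sufficiently small pieces $A\cap I$, $P_i$, $P'_j$. Since $Q\ge0$, it follows that $\nu_x(P)\nu_x(P')=0$ almost everywhere. Applying this to all pairs of disjoint closed rational balls shows that almost every $\nu_x$ is a Dirac mass.

\smallskip
\underline{Step 3} (All perturbations). For a bounded Borel function $h$, put $\Pi h=h-\int h(x,b)\,d\nu_x(b)$. The functions $h$ with $Q(\Pi h)=0$ form a vector space that contains the constants and is closed under bounded pointwise convergence. If $P$ is compact, then $\Pi\one_{A\times P}=u_{A,P,\R^n\setminus P}$. Since $\R^n\setminus P$ is an increasing union of compact sets, Step 2 shows that $\one_{A\times P}$ belongs to this space. By the monotone class theorem, $Q=0$ on all of $X$. Taking $t=1$ in \eqref{eq:poly}, we conclude that
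\begin{equation}\label{eq:face}
\cE(\nu')=\cE(\nu)\quad\text{for every $\nu'\in\cY$ with bounded density with respect to $\nu$.}
\end{equation}

\smallskip
\underline{Step 4} (Selection). Let $v(x)\in\supp\nu_x$ almost everywhere. Choose $c_k>0$ so small that the set $A_k=\{x:\nu_x(B(v(x),1/k))\ge c_k\}$ satisfies $|\Omega\setminus A_k|<1/k$. For $x\in A_k$, let $\nu^k_x$ be the normalized restriction of $\nu_x$ to $B(v(x),1/k)$. For other $x$, let $\nu^k_x=\nu_x$. Then $\nu^k\to\dirac_v$, and $\cE(\nu^k)=\cE(\nu)$ by \eqref{eq:face}. Lower semicontinuity gives $E(v)\le\cE(\nu)$, and minimality gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\nu$ be the minimizer from Lemma \ref{lem:relax}. For every open set $O$, the set of $x$ with $\supp\nu_x\cap O\neq\emptyset$ is $\{x:\nu_x(O)>0\}$, which is measurable. The Kuratowski--Ryll-Nardzewski theorem therefore gives a measurable selection $v(x)\in\supp\nu_x$. By Proposition \ref{prop:pure}, $E(v)=\min\cE\le\inf E$.

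Under (C1) or (C2), a minimizing sequence for $E$ is tight. Since $\inf E=\min\cE$, a subsequence converges to a minimizer of $\cE$. Under (S$'$) this limit is a map, and (Y3) completes the proof.
\end{proof}

\subsection{Necessity of the condition on short bonds}

\begin{proposition}\label{prop:sharp}
Let $n=d$ and $W=k(\xi)\psi(|\eta|/|\xi|)$. Assume that $k\ge0$ is continuous and that $\int_\Omega\int_\Omega k(x-y)\sigma(x)\sigma(y)\,dy\,dx>0$ for every nonzero $\sigma\in L^\infty(\Omega)$. Assume that $\psi\ge0$ is continuous on $[0,\infty)$ and equals a constant $\psi_\infty$ on some interval $[t_0,\infty)$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\psi\le\psi_\infty$.
\item Condition \textup{(S)} holds.
\item $E$ has a minimizer for every $G$ that satisfies \textup{(C1)} and for which $E\not\equiv\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $r$ we have $W(x,y,\eta')=k(\xi)\psi_\infty$ in the range \eqref{eq:range}. Thus (a) implies (b), and (b) implies (c) by Theorem \ref{thm:exist}.

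Suppose that $\psi(t_*)>\psi_\infty$ for some $t_*$. Put $b=(t_*+t_0)\diam(\Omega)\,e_1$. Let $G(x,a)=0$ if $a=t_*x\pm b$, and $G(x,a)=\infty$ otherwise. The maps of finite energy are $v=t_*x+\sigma(x)b$ with $\sigma=\pm1$, and
\[
E(v)=\text{const}+\frac{\psi(t_*)-\psi_\infty}{2}\int_\Omega\int_\Omega k(x-y)\,\sigma(x)\,\sigma(y)\,dy\,dx .
\]
The last integral is always positive, but it tends to $0$ along any sequence $\sigma_j\rightharpoonup0$. So the infimum is not attained.
\end{proof}

\section{The crack set}\label{sec:crack}

In this section the hypotheses of Theorem \ref{thm:crack} are in force. Fix $R$ such that any two points of $K\cup g(\Omega\setminus U)$ are at distance at most $R$.

\subsection{The energy of a single particle}
For $x\in\R^d$ and $a\in K$, define
\[
H(x,a)=2\int_{\Omega\cap B(x,\delta)}W_0\big(x-y,a-v(y)\big)\,dy+G_0(x,a).
\]
This is the energy of the particle $x$ when it is placed at $a$ and all other particles are held fixed. Put
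\[
H_*(x)=\min_{a\in K}H(x,a),\qquad M(x)=\{a\in K:H(x,a)=H_*(x)\}.
\]
Changing $v$ on a null set does not change $H$.

\begin{lemma}\label{lem:H}
The function $H$ is continuous. There is $L>0$, independent of $v$, such that $H(\cdot,a)$ is $L$-Lipschitz on $\overline\Omega$ for every $a\in K$.

Suppose in addition that $\cH^{d-1}$-almost every point of $\partial B(x,\delta)$ either lies outside $\overline\Omega$, or lies in $\Omega$ and is a point of continuity of $v$. Then $\nabla_xH(x,a)$ exists, it is continuous in $a$, and
\begin{equation}\label{eq:diff}
\sup_{a\in K}\big|H(x+h,a)-H(x,a)-\nabla_xH(x,a)\cdot h\big|=o(|h|).
\end{equation}
\end{lemma}

\begin{proof}
Continuity in $a$ follows from dominated convergence. The term $G_0$ is covered by (R3). For $|h|<\delta/4$, the increment of the integral in $H$ is $I_1+I_2$, where
\begin{align*}
I_1&=\int_{\Omega\cap B(x,\delta)}\big[W_0(x+h-y,a-v(y))-W_0(x-y,a-v(y))\big]\,dy,\\
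I_2&=\int_\Omega\big(\one_{B(x+h,\delta)}-\one_{B(x,\delta)}\big)(y)\;W_0(x+h-y,a-v(y))\,dy .
\end{align*}
By (R1), $\xi\mapsto W_0(\xi,\cdot)$ is a $C^1$ map from $\R^d\setminus\{0\}$ to $C(\overline B(0,R))$, and its derivative is locally integrable on $\R^d$. Since $d\ge2$, the segment $[\xi,\xi+h]$ misses the origin for almost every $\xi$. The fundamental theorem of calculus gives $|I_1|\le C|h|$. Together with the continuity of translations in $L^1$, it also gives
\[
I_1=h\cdot\int_{\Omega\cap B(x,\delta)}\nabla_\xi W_0(x-y,a-v(y))\,dy+o(|h|),
\]
uniformly in $a$.

The integrand of $I_2$ is bounded and supported on a set of measure $O(|h|)$. This proves the Lipschitz bound, on any fixed ball containing $\Omega$. In polar coordinates about $x$, the sphere $\partial B(x+h,\delta)$ has radius $\delta+h\cdot e+O(|h|^2)$ in the direction $e$. Under the additional assumption, dominated convergence in $e$ gives
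\[
I_2=\int_{\Omega\cap\partial B(x,\delta)}W_0(x-y,a-v(y))\;h\cdot\frac{y-x}{\delta}\,d\cH^{d-1}(y)+o(|h|),
\]
again uniformly in $a$. Both linear terms are continuous in $a$.
\end{proof}

Let $u$ be admissible and equal to $v$ outside a set $A\subset U$. Suppressing $x$ and $y$ in $W$, and using its symmetry, we find
\begin{multline}\label{eq:flip}
E(u)-E(v)=\int_A\big[H(x,u(x))-H(x,v(x))\big]\,dx\\
+\int_A\int_A\big[W(u(x)-u(y))+W(v(x)-v(y))-2W(u(x)-v(y))\big]\,dy\,dx .
\end{multline}

\begin{lemma}\label{lem:first}
We have $v(x)\in M(x)$ for almost every $x\in U$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$, a point $b$ in a countable dense subset of $K$, and a set of positive measure on which $H(x,b)\le H(x,v(x))-\eps$. Let $A$ be a small subset of this set, and take $u=b$ on $A$. The integrand of the double integral in \eqref{eq:flip} is dominated by an integrable function of $x-y$, so this integral is $o(|A|)$ as $|A|\to0$. Hence $E(u)<E(v)$ for small $|A|>0$, a contradiction.
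\end{proof}

We now modify $v$ on a null set so that $v(x)\in M(x)$ for \emph{every} $x\in U$.

\subsection{Nearly indifferent particles}
For $\lambda,t>0$, let
\[
T(\lambda,t)=\big\{x\in U:\ \text{some $a\in K$ satisfies $|a-v(x)|>\lambda$ and $H(x,a)<H_*(x)+t$}\big\}.
\]
The point $a$ may be taken from a fixed countable dense subset of $K$. So $T(\lambda,t)$ is measurable, and there is a measurable choice $a=b(x)$ on it. For an open set $V\subset\R^d$, put
\[
\Theta_\lambda(V)=\liminf_{t\to0}\frac{|V\cap T(\lambda,t)|}{t}.
\]

\begin{lemma}\label{lem:margin}
Fix $\lambda>0$. Apart from finitely many exceptions, every point of $\overline U$ has an open neighborhood $V$ with $\Theta_\lambda(V)<\infty$. If \textup{(S$''$)} holds, then $\Theta_\lambda(\R^d)$ is bounded by a constant independent of $v$ and $\mu_0$.
\end{lemma}

\begin{proof}
We may assume $\lambda\le R$, since otherwise $T(\lambda,t)$ is empty. By (S$'$) and compactness, there is $0<r<\min\{\delta,\lambda/2\}$ such that
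\[
W_0(\xi,\eta')-W_0(\xi,\eta)>0\qquad\text{if }\ 0<|\xi|\le r,\quad|\eta|\le r,\quad\lambda/2\le|\eta'|\le R .
\]
For $0<\tau\le r$, let $\kappa(\tau)$ be the minimum of this difference under the further restriction $|\xi|\ge\tau$. The function $\kappa$ is positive and nondecreasing. Under (S$''$) we may choose $r$ so that $\kappa\ge\kappa_0>0$.

Partition $U\times K\times K$ into $N$ products of Borel sets of diameter at most $r$. The number $N$ does not depend on $t$ or $v$. Divide $T(\lambda,t)$ into $N$ classes, according to the product that contains $(x,v(x),b(x))$. If $x$ and $y$ are in the same class, then
\[
|x-y|\le r,\quad |b(x)-b(y)|\le r,\quad|v(x)-v(y)|\le r,\quad|b(x)-v(y)|\ge\lambda-r\ge\lambda/2 .
\]
Let $A$ be contained in one class, with $|A|\le\mu_0$. Taking $u=b$ on $A$ in \eqref{eq:flip}, we obtain
\begin{equation}\label{eq:gain}
2\int_A\int_A\kappa(|x-y|)\,dy\,dx\le t\,|A| .
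\end{equation}

Suppose that (S$''$) holds and $t\le\kappa_0\mu_0$. A set $A$ of measure $t/\kappa_0$ would violate \eqref{eq:gain}. Hence every class has measure less than $t/\kappa_0$, and $\Theta_\lambda(\R^d)\le N/\kappa_0$.

In general, suppose that there are $N+1$ exceptional points. Choose open neighborhoods $V_0,\dots,V_N$ of them at mutual distances at least $\tau$, where $0<\tau\le r$. Then $\Theta_\lambda(V_k)=\infty$ for each $k$. For all small $t$, each $V_k$ therefore meets some class in a set of measure at least $\mu=t/\kappa(\tau)$. Two of the neighborhoods meet the same class in this way. Choose a subset of the class of measure $\mu$ in each of the two, and let $A$ be their union. If $t$ is so small that $2\mu\le\mu_0$, then \eqref{eq:gain} gives $4\kappa(\tau)\mu^2\le2t\mu$. This means $4t\le2t$, a contradiction.
\end{proof}

The next lemma converts this volume estimate into an area estimate.

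\begin{lemma}\label{lem:cover}
Let $V$ be open with $\Theta_\lambda(V)<\infty$, let $\eps>0$, and let $F\subset V\cap U$. Suppose that every $x\in F$ satisfies
\begin{equation}\label{eq:half}
|B(x,r)\cap T(\lambda,\eps r)|\ge\tfrac12|B(x,r)|
\end{equation}
for all sufficiently small $r$. Then $\cH^{d-1}(F)\le C_d\,\eps\,\Theta_\lambda(V)$.
\end{lemma}

\begin{proof}
Let $F_k$ be the set of $x\in F$ such that $B(x,1/k)\subset V$ and \eqref{eq:half} holds for all $r<1/k$. Choose $t_j\to0$ realizing the lower limit $\Theta_\lambda(V)$, and put $r_j=t_j/\eps$. Take a maximal $2r_j$-separated subset of $F_k$, with $N_j$ points. The balls of radius $r_j$ about these points are disjoint, so
\[
N_j\,r_j^d\le C_d\,|V\cap T(\lambda,t_j)|=C_d\big(\Theta_\lambda(V)+o(1)\big)\eps r_j .
\]
The balls of radius $2r_j$ cover $F_k$. Hence $\cH^{d-1}(F_k)\le C_d\,\eps\,\Theta_\lambda(V)$. The sets $F_k$ increase to $F$, and $\cH^{d-1}$ is a regular outer measure, so the same bound holds for $F$.
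\end{proof}

\subsection{Structure of the crack set}

\begin{proof}[Proof of Theorem \ref{thm:crack}]
Define
\[
\Sigma_\lambda=\{x\in U:\diam M(x)\ge\lambda\},\qquad\Sigma=\bigcup_{\lambda>0}\Sigma_\lambda .
\]

\underline{Step 1} (Continuity and area bounds). The set-valued map $M$ has a closed graph, because $H$ is continuous. Thus $\Sigma_\lambda$ is closed in $U$, and every cluster value of $v$ at $x\in U$ belongs to $M(x)$. This proves (i) and shows that $S_\lambda\subset\Sigma_\lambda$.

Let $x\in\Sigma_{3\lambda}$, and choose $a,a'\in M(x)$ with $|a-a'|\ge3\lambda$. Suppose $B(x,r)\subset U$ and $y\in B(x,r)$. Both $H(y,a)$ and $H(y,a')$ are at most $H_*(y)+2Lr$, and one of $a,a'$ is at distance more than $\lambda$ from $v(y)$. Hence $B(x,r)\subset T(\lambda,3Lr)$. Lemma \ref{lem:cover} gives
\[
\cH^{d-1}(\Sigma_{3\lambda}\cap V)\le C_d\,L\,\Theta_\lambda(V).
\]
Together with Lemma \ref{lem:margin}, this proves (iii). It also shows that $\Sigma$ is $\sigma$-finite for $\cH^{d-1}$.

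\smallskip
\underline{Step 2} (Differentiability). The discontinuity points of $v$ in $\Omega$ lie in $\Sigma\cup\partial U$, and the set $\Sigma\cup\partial U\cup\partial\Omega$ is $\sigma$-finite. Two distinct spheres of radius $\delta$ meet in an $\cH^{d-1}$-null set. Therefore only countably many such spheres meet $\Sigma\cup\partial U\cup\partial\Omega$ in positive measure. By Lemma \ref{lem:H}, \eqref{eq:diff} holds at every point of a set $U'\subset U$ such that $U\setminus U'$ is countable.

For $x\in U'$, consider the compact set
\[
P(x)=\{\nabla_xH(x,a):a\in M(x)\}.
\]
Testing with $a\in M(x)$ gives $H_*(x+h)\le H_*(x)+\min_{q\in P(x)}q\cdot h+o(|h|)$. Conversely, suppose that $h_k\to0$ and $v(x+h_k)\to a$. Then $a\in M(x)$, and \eqref{eq:diff} yields
\[
H_*(x+h_k)=H\big(x+h_k,v(x+h_k)\big)\ge H_*(x)+\nabla_xH(x,a)\cdot h_k+o(|h_k|).
\]
Since $K$ is compact, we conclude that
\begin{equation}\label{eq:danskin}
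H_*(x+h)=H_*(x)+\min_{q\in P(x)}q\cdot h+o(|h|).
\end{equation}
Moreover, if $h_k/|h_k|\to e$, then the cluster value $a$ satisfies
\begin{equation}\label{eq:cluster}
\nabla_xH(x,a)\cdot e=\min_{q\in P(x)}q\cdot e .
\end{equation}

\smallskip
\underline{Step 3} (Lipschitz graphs). For $j=1,2$, let $\Gamma_j$ be the set of $x\in U'$ such that $P(x)$ contains $j+1$ affinely independent points. We claim that $\Gamma_j$ is covered by countably many Lipschitz graphs of dimension $d-j$.

Let $x\in\Gamma_j$, and approximate the $j+1$ points by rational vectors. By \eqref{eq:danskin}, we obtain affinely independent $q_0,\dots,q_j\in\mathbb Q^d$, a rational $\eps>0$ and an integer $k$ such that
\begin{gather*}
H_*(x+h)\le H_*(x)+q_i\cdot h+\eps|h|\qquad\text{for $|h|<1/k$ and $0\le i\le j$},\\
\max_i|(q_i-q_0)\cdot h|\ge4\eps\,|\pi h|\qquad\text{for all }h\in\R^d .
\end{gather*}
Here $\pi$ is the orthogonal projection onto the span of the vectors $q_i-q_0$. There are only countably many possible choices of these data.

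Suppose that $x$ and $x+h$ have the same data, with $|h|<1/k$. Adding the inequality at $x$ for an index $i$ to the inequality at $x+h$ for an index $i'$ gives $(q_{i'}-q_i)\cdot h\le2\eps|h|$. Hence $|\pi h|\le|h|/2$. So any set of points with the same data and diameter less than $1/k$ lies in a Lipschitz graph over $\ker\pi$. This proves the claim. In particular, $\cH^{d-1}(\Gamma_2)=0$.

\smallskip
\underline{Step 4} (Uniqueness on each side). Let $x\in U'\setminus\Gamma_2$. Then $P(x)$ lies in a line. Choose a unit vector $\bn$ parallel to this line, and let $q^+$ and $q^-$ be the points of $P(x)$ that minimize and maximize $q\cdot\bn$, respectively. They may coincide. We have
\[
\min_{q\in P(x)}q\cdot h=q^\pm\cdot h\qquad\text{when }\pm h\cdot\bn\ge0 .
\]
Put $M^\pm(x)=\{a\in M(x):\nabla_xH(x,a)=q^\pm\}$. By \eqref{eq:diff} and \eqref{eq:danskin}, every $a\in M^\pm(x)$ satisfies
\[
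H(x+h,a)-H_*(x+h)=o(|h|)\qquad\text{when }\pm h\cdot\bn\ge0 .
\]

Let $F_\lambda$ be the set of $x\in U'\setminus\Gamma_2$ for which $M^+(x)$ or $M^-(x)$ has diameter at least $3\lambda$. Let $x\in F_\lambda$ and $\eps>0$. Arguing as in Step 1 with two points of that set, we see that a half of $B(x,r)$ lies in $T(\lambda,\eps r)$ for all small $r$. Lemma \ref{lem:cover} therefore applies with every $\eps>0$. It gives $\cH^{d-1}(F_\lambda\cap V)=0$ whenever $\Theta_\lambda(V)<\infty$. By Lemma \ref{lem:margin}, countably many such sets $V$ cover $U$ apart from a finite set. Hence $\cH^{d-1}(F_\lambda)=0$.

\smallskip
\underline{Step 5} (Conclusion). By Steps 2--4, $\cH^{d-1}$-almost every $x\in\Sigma$ belongs to $U'\setminus\Gamma_2$ and has $M^\pm(x)=\{v^\pm\}$ for some $v^\pm\in K$. If $q^+=q^-$, then $M(x)=M^+(x)$ is a single point, which contradicts $x\in\Sigma$. Thus $q^+\neq q^-$, so that $x\in\Gamma_1$ and $v^+\ne v^-$. Step 3 now gives the covering by Lipschitz hypersurfaces.

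Finally, if $\pm e\cdot\bn>0$, then $q^\pm$ is the only minimizer of $q\cdot e$ on $P(x)$. By \eqref{eq:cluster}, the only cluster value of $v(x+h)$ in the cone $\{\pm h\cdot\bn\ge\theta|h|\}$ is $v^\pm$. This proves (ii).
\end{proof}

\begin{remark}
The proof also gives the conditions that hold on the crack. At $\cH^{d-1}$-almost every $x\in\Sigma$,
\[
H(x,v^+)=H(x,v^-),\qquad \bn=\frac{\nabla_xH(x,v^-)-\nabla_xH(x,v^+)}{|\nabla_xH(x,v^-)-\nabla_xH(x,v^+)|}.
\]
The first is a Maxwell rule, which locates the crack. The second determines its orientation.
\end{remark}

\section{The standard potentials}\label{sec:models}

\subsection{Existence}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
Take $r\le|\eta_0|/4$ in \eqref{eq:range}. Then $|\eta'|>3r$. Writing $s'$ and $s_m'$ for the strains that correspond to $\eta'$, we have
\begin{equation}\label{eq:strains}
|s|<\frac r{|\xi|},\qquad s'>\frac{2r}{|\xi|},\qquad|s_m|<s'_m .
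\end{equation}
Consequently, any potential that is a nondecreasing function of $|s_m|$ for each bond satisfies (S) with $\omega=0$. It satisfies (S$'$) if this function is strictly increasing for all short bonds. This proves (S) in cases (a) and (c). In case (b), take $\omega=k\sup\psi$.

In case (a) we have $W\ge c|\eta|^{mp}-C$ for small $|\xi|$, so (C2) holds with exponent $mp$. Condition (C1) holds in case (b), and (C3) holds in case (c). Theorem \ref{thm:exist} applies.
\end{proof}

\begin{remark}
The geometrically linear cohesive model of \cite{Li1,Li2} has $W=J(|\xi|)f(|\xi|^{-3}(\eta\cdot\xi)^2)$, where $\eta$ is now a difference of displacements. It satisfies (S) with
\[
\omega(\xi)=\|J\|_\infty\|f\|_\infty\,\one_{\{|\eta_0\cdot\xi|\le2r|\xi|\}}.
\]
So it too has minimizers under (C1). This example is the reason for the averaged form of (S).
\end{remark}

\subsection{Regularity}

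\begin{proof}[Proof of Corollary \ref{cor:crack}]
Existence follows from Theorem \ref{thm:exist}, with (C2) for $p=2$ in case (a) and with (C3) in case (b). Condition (S$'$) follows from \eqref{eq:strains}.

In case (a), $W_0=|\xi|^{-\alpha}(|\eta|-|\xi|)^2$. For bounded $\xi$ and $\eta$ we have $|\nabla_\xi W_0|\le C|\xi|^{-\alpha-1}$, which gives (R1). By \eqref{eq:strains}, condition (S$''$) holds with $\kappa=3r^{2-\alpha}$ once $r<\delta$. In case (b), the quantity $q=(|\eta|-|\xi|)^2/|\xi|$ satisfies $|\nabla_\xi q|\le q/|\xi|+2(q/|\xi|)^{1/2}$. Hence $|\nabla_\xi W_0|\le C/|\xi|$ for bounded $\xi$, which gives (R1) because $d\ge2$.

It remains to show that a minimizer $v$ is bounded. Define $H(x,a)$ as before, now for all $a\in\R^d$. Apply the proof of Lemma \ref{lem:first} with $b=0$ and with $A\subset U\cap\{|v|\le R\}$, for each $R$. It gives
\begin{equation}\label{eq:zero}
H(x,v(x))\le H(x,0)\qquad\text{for almost every }x\in U.
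\end{equation}

In case (a), put $k(\xi)=|\xi|^{-\alpha}\one_{\{|\xi|<\delta\}}$. We have $v\in L^2$ by \eqref{eq:poincare}, and
\[
H(x,a)-H(x,0)\ge2\int_\Omega k(x-y)\big(|a|^2-2|a||v(y)|-2\delta|a|\big)\,dy-C|a| .
\]
The function $\int_\Omega k(x-y)\,dy$ is continuous and positive on $\overline\Omega$. So \eqref{eq:zero} and the boundedness of $g$ imply $|v|\le C\big(1+k*(|v|\one_\Omega)\big)$ almost everywhere in $\Omega$. Since $k\in L^q$ for some $q>1$, finitely many applications of Young's convolution inequality give $v\in L^\infty$.

In case (b), put $\phi(\xi,\eta)=\one_{\{|\xi|<\delta\}}J(|\xi|)\sup f-W$, which is positive for $0<|\xi|<\delta$. Let
\[
\beta(x,a)=\int_\Omega\phi(x-y,a-v(y))\,dy .
\]
Then \eqref{eq:zero} says that $\beta(x,v(x))\ge\beta(x,0)$. The right side is continuous and positive on $\overline\Omega$. On the other hand, $\sup_x\beta(x,a)\to0$ as $|a|\to\infty$, by dominated convergence. Hence $v\in L^\infty$.

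In both cases, Theorem \ref{thm:crack} applies with $K$ a large closed ball.
\end{proof}

\begin{remark}\label{rem:plateau}
Strict resistance to opening is needed both for Theorem \ref{thm:crack} and for the compactness statement in Theorem \ref{thm:exist}. Let $n=d\ge2$, $U=\Omega$ and $W=\one_{\{|\xi|<\delta\}}|\xi|\psi(|\eta|/|\xi|)$. Here $\psi\ge0$ is continuous, or even smooth, and equals $\psi_\infty$ on $[t_0,\infty)$ with $t_0>0$. Put $b=2t_0\diam(\Omega)\,e_1$ and
\[
a_\pm(x)=2t_0x\pm b,\qquad G_0(x,a)=N\,|a-a_+(x)|^2\,|a-a_-(x)|^2 .
\]
Given $v$, let $w(x)$ be the distance from $v(x)$ to $\{a_+(x),a_-(x)\}$. Then $G_0(x,v(x))\ge N|b|^2w(x)^2$. A bond within the horizon has energy $\psi_\infty|\xi|$ unless $w(x)+w(y)>t_0|\xi|$. In that case its energy is lower by at most $\psi_\infty|\xi|\le C(w(x)^2+w(y)^2)/|\xi|$. The total saving is therefore at most $C\int w^2$.

It follows that, for large $N$, every measurable choice $v(x)\in\{a_+(x),a_-(x)\}$ is a minimizer. Among these are maps all of whose representatives are discontinuous everywhere, and sequences with no subsequence converging in measure. Limits of such sequences minimize $\cE$ and are not maps.
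\end{remark}

\appendix
\section{Fragments without confinement}\label{app}

We complete the proof of Lemma \ref{lem:relax} by showing that $\cE$ attains its minimum under (C3). The argument is a form of concentration-compactness \cite{Lions}: a fragment that escapes to infinity can be brought back at no cost.

Put $\phi=W_\infty-W\ge0$. For measures $\alpha,\beta$ on $\Omega\times\R^n$ whose first marginals are at most Lebesgue measure, define
\[
\cI(\alpha,\beta)=\iint\phi(x,y,a-b)\,d\alpha(x,a)\,d\beta(y,b),\qquad\cI(\alpha)=\cI(\alpha,\alpha).
\]
Minimizing $\cE$ is the same as maximizing $\cI$ over the \emph{clamped} measures, that is, those $\nu\in\cY$ with $\nu_x=\dirac_{g(x)}$ almost everywhere on $D$. By (Y1) and the lower semicontinuity of $\cE$, it suffices to find a tight maximizing sequence.

Let $\phi_R(x,y)=\sup_{|\eta|\ge R}\phi(x,y,\eta)$. For all $R,N>0$,
\begin{equation}\label{eq:tail}
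\cI(\alpha,\beta)\le\|\phi_R\|_{L^1}+\|(W_\infty-N)_+\|_{L^1}+N\,(\alpha\otimes\beta)\{|a-b|<R\}.
\end{equation}
The first two terms tend to $0$ as $R,N\to\infty$.

Let $\mathcal L$ be the set of all limits of maximizing sequences in the weak-$*$ topology of $C_0(\R^d\times\R^n)^*$. This topology is compact and metrizable on measures of mass at most $|\Omega|$. A diagonal argument shows that $\mathcal L$ is closed, and it is nonempty. Choose $\nu\in\mathcal L$ that maximizes the continuous functional $\int e^{-|a|}\,d\nu$, and let $\nu^j$ be a maximizing sequence with limit $\nu$.

Let $R_j\to\infty$ so slowly that the restrictions of $\nu^j$ to $\{|a|\le R_j\}$ converge to $\nu$ together with their total masses. Let $\beta^j$ be the restriction of $\nu^j$ to $(\Omega\setminus D)\times\{|a|>R_j\}$, and put $\alpha^j=\nu^j-\beta^j$. Then $\alpha^j$ is tight and converges to $\nu$. For fixed $R$,
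\[
(\alpha^j\otimes\beta^j)\{|a-b|<R\}\le|\Omega|\,\alpha^j\{|a|>R_j-R\}\to0 .
\]
By \eqref{eq:tail}, both $\cI(\alpha^j,\beta^j)$ and $\cI(\beta^j,\alpha^j)$ tend to $0$. Hence $\cI(\alpha^j)+\cI(\beta^j)$ tends to the supremum of $\cI$ over clamped measures.

Suppose that $\liminf_j\cI(\beta^j)>0$. By \eqref{eq:tail}, there are $R,c>0$ and points $z_j$ such that $\beta^j(\Omega\times B(z_j,R))\ge c$ for large $j$. Let $\tilde\beta^j$ be the image of $\beta^j$ under $(x,a)\mapsto(x,a-z_j)$. The measures $\alpha^j+\tilde\beta^j$ are clamped. Since $\phi\ge0$,
\[
\cI(\alpha^j+\tilde\beta^j)\ge\cI(\alpha^j)+\cI(\beta^j),
\]
so they form a maximizing sequence. A subsequence converges to $\nu+\tilde\beta$ with $\tilde\beta\geq0$ and $\tilde\beta\ne0$. This contradicts the choice of $\nu$.

Therefore $\cI(\beta^j)\to0$ along a subsequence. Let $\hat\beta^j$ be the image of $\beta^j$ under $(x,a)\mapsto(x,0)$. The measures $\alpha^j+\hat\beta^j$ are clamped and tight, and $\cI(\alpha^j+\hat\beta^j)\ge\cI(\alpha^j)$. Along that subsequence they form the required tight maximizing sequence. \qed

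\end{document}
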